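\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rot}{rot}

\begin{document}

\title[Spaces of Commuting Circle Diffeomorphisms]{The Homotopy Type of Spaces of Commuting Circle Diffeomorphisms: The $C^1$ Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
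We prove that the space of actions of $\Z^d$, or of any finitely generated virtually nilpotent group, by orientation-preserving $C^1$ circle diffeomorphisms strongly deformation retracts onto the actions by rotations. This answers a question of Eynard-Bontemps and Navas in class $C^1$. The space is moreover locally contractible at every action that is topologically conjugate to an action by rotations. For an arbitrary finitely generated group, we show that a $C^1$ action can be deformed to rotations through topological conjugates if and only if it has no horseshoe. This determines the components of the space of $C^1$ actions of every finitely generated group without free subsemigroups, and in particular of every group of subexponential growth.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

A single circle diffeomorphism can be deformed to a rotation by taking convex combinations of lifts. This procedure destroys commutation, and the topology of the space of commuting $d$-tuples is much harder to describe. Such tuples are the holonomies of foliations of $\T^{d+1}$ transverse to a circle factor. Rosenberg asked in the 1970s whether they form a locally arcwise connected space, a question which partly motivated the work of Yoccoz \cite{Yoccoz}; see \cite{EN} for its history.

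Most of the progress concerns connectedness. Navas \cite{Navas2014} joined every $C^1$ action of a finitely generated nilpotent group to an action by rotations along a path of topological conjugates. For groups of subexponential growth he obtained conjugates with Lipschitz constants close to one, without retaining differentiability. Bonatti and Guelman \cite{BG} studied the closures of $C^1$ conjugacy classes of a single diffeomorphism with irrational rotation number. Bonatti and Eynard-Bontemps \cite{BE} proved that the space of smooth $\Z^d$-actions on the interval is connected, and Eynard-Bontemps and Navas \cite{EN} joined any two $C^2$ actions of $\Z^d$ by a path of actions with absolutely continuous derivatives.

For homeomorphisms more is known. An averaging argument going back to Herman \cite{Herman} shows that the inclusion of the rotations into the space of continuous $\Z^d$-actions is a homotopy equivalence. Eynard-Bontemps and Navas make this observation in \cite[Section~1.1]{EN}, and leave open whether it holds in higher regularity.

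Our first result, Theorem~\ref{thm:main}, proves that it holds in class $C^1$, for all finitely generated virtually nilpotent groups. The same theorem gives local contractibility at every action that is topologically conjugate to an action by rotations. Thus Rosenberg's question has a positive answer in the $C^1$ topology at these actions, whether or not the conjugacy is differentiable. Our second result, Theorem~\ref{thm:paths}, concerns arbitrary finitely generated groups. It shows that a horseshoe is the only obstruction to a path of $C^1$ topological conjugates ending at rotations. Hence the conclusion of Navas's theorem holds for all finitely generated groups without free subsemigroups. This class contains groups of intermediate growth with faithful $C^1$ actions \cite{Navas2008}. We make no claim about the $C^r$ topology for $r>1$, or about Rosenberg's local question at the remaining actions.

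Hyperbolic fixed points are the source of the difficulty. Their multipliers are invariant under differentiable conjugacy, so they have to be weakened by conjugacies with power singularities, a device already used in \cite{Navas2014}. To obtain a homotopy, these singular conjugacies must be chosen for all actions at once, although periodic orbits of arbitrarily large period appear under perturbation. For general groups there is a second problem: a hyperbolic fixed point may have an infinite orbit, and a singularity is then needed at every point of that orbit.

We deal with the first problem by tying the strength of each singularity to the exponent of its orbit, and by showing that orbits of definite exponent cannot be created under perturbation. We deal with the second by placing the singularities in intervals whose lengths transform asymptotically like the derivative. Once the multipliers are small, a maximum over the group makes the derivative small everywhere. This last step is a variant of the tempering procedure of Hurder and Katok \cite{HK}. It is justified by a closing argument based on the lemma of Pliss \cite{Pliss}, of a kind familiar in the theory of $C^1$ foliations \cite{HL}.

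Section~\ref{sec:results} contains the definitions, the statements and an outline of the argument, and Section~\ref{sec:prelim} collects elementary facts on conjugacies. Hyperbolic orbits are studied in Section~\ref{sec:exponents}, and their multipliers are reduced in Section~\ref{sec:multipliers}. Section~\ref{sec:tempering} constructs the differentiable conjugacies. The theorems are proved in Section~\ref{sec:proof}.

\section{The Main Results}\label{sec:results}

\subsection{Spaces of actions}

Let $\T=\R/\Z$, with its usual distance $d$, and let $B(x,\eta)$ denote a closed ball. All circle homeomorphisms preserve orientation. Throughout, $\Gamma$ is a group with a finite symmetric generating set $S$ and word length $|\cdot|$. Put
\[
\cA(\Gamma)=\Hom(\Gamma,\Diff^1_+(\T)),
\]
with the topology of $C^1$ convergence on $S$. The actions by rotations form a subspace $\cR(\Gamma)$, which we identify with the compact Lie group $\Hom(\Gamma,\T)$.

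For $\phi\in\cA(\Gamma)$, define
\[
c_\phi(g,x)=\log D\phi(g)(x),\qquad
\|\phi\|=\max_{s\in S,\ x\in\T}|c_\phi(s,x)|.
\]
Thus $\|\phi\|=0$ if and only if $\phi\in\cR(\Gamma)$. We write $\rot\phi:\Gamma\to\T$ for the function giving the rotation number of each element. When the action is understood, we abbreviate $\phi(g)(x)$ to $gx$ and $c_\phi$ to $c$.

\subsection{Hyperbolic orbits and horseshoes}

\begin{df}
The \emph{exponent} of a $\Gamma$-orbit $O$ is
\[
\chi(O)=\sup\Bigl\{\frac{|c(g,q)|}{|g|}:\ q\in O,\ g\ne1,\ gq=q\Bigr\},
\]
with $\sup\emptyset=0$. The orbit is \emph{hyperbolic} if $\chi(O)>0$. We put $\chi(\phi)=\sup_O\chi(O)$, so that $\chi(\phi)\le\|\phi\|$. Let $\cE(\Gamma)\subset\cA(\Gamma)$ be the subspace of actions all of whose hyperbolic orbits are finite.
\end{df}

\begin{df}
A \emph{horseshoe} for an action consists of a nondegenerate closed arc $J\subsetneq\T$ and elements $g_1,g_2\in\Gamma$ such that $g_1J$ and $g_2J$ are disjoint subsets of $J$.
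\end{df}

\begin{rem}\label{rem:semigroup}
Having a horseshoe is invariant under topological conjugacy. By the ping-pong argument, the two elements of a horseshoe generate a free semigroup. Horseshoes are the configurations produced by resilient leaves, which account for positive entropy in the theory of Ghys, Langevin and Walczak \cite{GLW}.
\end{rem}

\subsection{The deformation theorems}

A space is \emph{locally contractible at a point} if every neighborhood $\mathcal U$ of the point contains a neighborhood whose inclusion into $\mathcal U$ is null-homotopic.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group. There is a continuous map
\[
[0,\infty]\times\cE(\Gamma)\longrightarrow\cE(\Gamma),\qquad
(\lambda,\phi)\longmapsto\Phi_\lambda(\phi),
\]
with the following properties.
\begin{enumerate}
\item $\Phi_\lambda(\phi)=\phi$ whenever $\lambda\ge\|\phi\|$.
\item For $\lambda>0$, the action $\Phi_\lambda(\phi)$ is topologically conjugate to $\phi$, and $\|\Phi_\lambda(\phi)\|\le2\lambda$.
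\item $\Phi_0(\phi)=\rot\phi\in\cR(\Gamma)$.
\end{enumerate}
In particular, $\cR(\Gamma)$ is a strong deformation retract of $\cE(\Gamma)$. Moreover, $\cE(\Gamma)$ is locally contractible at every action that is topologically conjugate to an element of $\cR(\Gamma)$.

If $\Gamma$ is virtually nilpotent, then $\cE(\Gamma)=\cA(\Gamma)$.
\end{thm}

The deformation preserves rotation numbers. Taking $\Gamma=\Z^d$ therefore gives the following.

\begin{cor}\label{cor:Zd}
The space of commuting $d$-tuples in $\Diff^1_+(\T)$ strongly deformation retracts onto the torus $\T^d$ of rotations. For every $\alpha\in\T^d$, the subspace of tuples with rotation numbers $\alpha$ is contractible.
\end{cor}

For an individual action, the finiteness of hyperbolic orbits is not needed.

\begin{thm}\label{thm:paths}
Let $\Gamma$ be a finitely generated group and let $\phi\in\cA(\Gamma)$. The following conditions are equivalent.
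\begin{enumerate}
\item The action $\phi$ has no horseshoe.
\item Some sequence of topological conjugates of $\phi$ in $\cA(\Gamma)$ converges to an action by rotations.
\item There is a continuous path $(\phi_t)_{t\in[0,\infty]}$ in $\cA(\Gamma)$ such that $\phi_0=\phi$, $\phi_\infty=\rot\phi\in\cR(\Gamma)$, and $\phi_t$ is topologically conjugate to $\phi$ for every $t<\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:components}
Suppose that $\Gamma$ is finitely generated and contains no free semigroup on two generators. Then the connected components of $\cA(\Gamma)$ are path connected, and each contains exactly one component of $\cR(\Gamma)$. Their number is the order of the torsion subgroup of $\Gamma/[\Gamma,\Gamma]$.
\end{cor}

\subsection{Sketch of the proof}

Replacing Lebesgue measure by $e^v\,dx$ adds the coboundary of $v$ to the cocycle $c$. We make two such changes. In the first, $v$ has logarithmic poles on the orbits of exponent greater than $\lambda$, with coefficients that lower these exponents exactly to $\lambda$. The coboundary remains continuous, so the new action is still $C^1$.

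Next, we show that $\chi(\phi)$ is the exponential growth rate of all derivatives of the action. After the first change, the function
\[
\max_{g\in\Gamma}\bigl(c(g,x)-2\lambda|g|\bigr)
\]
is therefore a maximum of finitely many continuous functions. Using it for the second change gives an action with $\|\cdot\|\le2\lambda$. Letting $\lambda$ decrease from $\infty$ to $0$ produces the retraction.

The retraction moves a general action far from itself. For local contractibility we conjugate it back, using a smoothed version of the inverse conjugacy. A kernel with polynomial tails makes this smoothing almost equivariant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Paths and loops}

A \emph{path} of length $n$ for an action consists of points $x_0,\dots,x_n$ and generators $s_1,\dots,s_n\in S$ with $x_i=s_ix_{i-1}$. Its \emph{weight} is
\[
\sum_{i=1}^nc(s_i,x_{i-1})=c(s_n\cdots s_1,x_0).
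\]
Reversing the path changes the sign of the weight. A path of length $n\ge1$ is a \emph{loop} if $x_n=x_0$, and a \emph{simple loop} if in addition $x_0,\dots,x_{n-1}$ are distinct.

The exponent of an orbit is the supremum of the absolute mean weights of the loops in it. Since every loop decomposes into simple loops, the exponent of a finite orbit is attained on one of its finitely many simple loops.

We shall also use the function
\[
\Delta(f,x,y)=
\begin{cases}
\log\dfrac{d(f(x),f(y))}{d(x,y)},&x\ne y,\\[2mm]
\log Df(x),&x=y.
\end{cases}
\]
By the mean value theorem, it is continuous on $\Diff^1_+(\T)\times\T\times\T$.

\subsection{Changes of measure}

Let $v$ be a measurable function on $\T$ which is finite almost everywhere and satisfies $e^v\in L^1$. Then
\[
h_v(x)=\frac{\int_0^xe^{v(y)}\,dy}{\int_0^1e^{v(y)}\,dy}
\]
defines a circle homeomorphism. Put $\phi^v=h_v\phi h_v^{-1}$.

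\begin{lem}\label{lem:measure}
Suppose that, for each $s\in S$, the function $c(s,x)+v(sx)-v(x)$ agrees almost everywhere with a continuous function $c_v(s,x)$. Then $\phi^v\in\cA(\Gamma)$, and
\[
c_{\phi^v}(s,h_v(x))=c_v(s,x).
\]
If pairs $(\phi_n,v_n)$ satisfy the same hypothesis, and $\phi_n\to\phi$, $e^{v_n}\to e^v$ in $L^1$ and $c_{v_n}\to c_v$ uniformly, then $\phi_n^{v_n}\to\phi^v$.
\end{lem}

\begin{proof}
Let $\nu$ be the normalization of $e^v\,dx$. For every arc $I$, a change of variables gives $\nu(sI)=\int_Ie^{c_v(s,x)}\,d\nu(x)$. The map $h_v$ sends $\nu$ to Lebesgue measure, so
\[
|\phi^v(s)(J)|=\int_J\exp c_v(s,h_v^{-1}(y))\,dy
\]
for every arc $J$. The integrand is continuous and positive, which proves the first assertion. In the second, $h_{v_n}\to h_v$ uniformly, and hence the inverses also converge uniformly. Therefore the generators and their derivatives converge uniformly.
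\end{proof}

\subsection{Actions close to rotations}

Recall that the rotation number is continuous and invariant under topological conjugacy.

\begin{lem}\label{lem:near}
If $\|\psi\|\le\mu$, then each $\psi(s)$, $s\in S$, differs from the rotation by $\rot\psi(s)$ by at most $e^\mu-1$, both in value and in derivative. Consequently, if $\psi_n\in\cA(\Gamma)$ are topological conjugates of $\phi$ with $\|\psi_n\|\to0$, then $\rot\phi\in\cR(\Gamma)$ and $\psi_n\to\rot\phi$.
\end{lem}

\begin{proof}
Let $F$ be a lift of $\psi(s)$. Since $|DF-1|\le e^\mu-1$, the periodic function $F(x)-x$ has oscillation at most $e^\mu-1$. The translation number of $F$ lies between its minimum and its maximum. For the second assertion, note that the relations of $\Gamma$ pass to the limit.
\end{proof}

\section{Exponents and Hyperbolic Orbits}\label{sec:exponents}

\subsection{Growth of derivatives}

Let $\lambda>0$. An index $i<n$ of a path of length $n$ is \emph{$\lambda$-contracting} if, for every $j$ with $i<j\le n$, the subpath from $x_i$ to $x_j$ has weight at most $-\lambda(j-i)$. The first part of the next lemma is due to Pliss \cite{Pliss}.

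\begin{lem}\label{lem:pliss}
Let $0<\lambda'<\lambda<\mu$.
\begin{enumerate}
\item A path of length $n\ge1$ and weight at most $-\mu n$ has at least $(\mu-\lambda)n/\|\phi\|$ indices that are $\lambda$-contracting.
\item Choose $0<\eta<1/4$ such that $|c(s,x)-c(s,y)|\le\lambda-\lambda'$ whenever $s\in S$ and $d(x,y)\le\eta$. If $i$ is $\lambda$-contracting and $i<j\le n$, then
\[
c(s_j\cdots s_{i+1},y)\le-\lambda'(j-i)\qquad(y\in B(x_i,\eta)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y_i$ be the weight of the first $i$ steps plus $\lambda i$, and let $M_i=\max_{j\ge i}y_j$. Then $M_0\ge0$ and $M_n\le-(\mu-\lambda)n$. If $M_i>M_{i+1}$, the index $i$ is $\lambda$-contracting, and
\[
M_i-M_{i+1}\le y_i-y_{i+1}\le\|\phi\|.
\]
Summing over $i$ gives the bound.

(2) Use induction on $j$. The estimates for the earlier indices keep the successive images of $y$ within distance $\eta$ of the corresponding points of the path. Each step therefore changes the weight by at most $\lambda-\lambda'$.
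\end{proof}

\begin{prop}\label{prop:growth}
For $\phi\in\cA(\Gamma)$, put $a_n(\phi)=\max\{|c(g,x)|:|g|\le n,\ x\in\T\}$. Then
\[
\chi(\phi)=\inf_{n\ge1}\frac{a_n(\phi)}n.
\]
In particular, if $\chi(\phi)<\lambda$, there are a neighborhood $\mathcal U$ of $\phi$ and a constant $C$ such that every $\psi\in\mathcal U$ satisfies $\chi(\psi)<\lambda$ and
\begin{equation}\label{eq:growth}
|c_\psi(g,x)|\le\lambda|g|+C\qquad(g\in\Gamma,\ x\in\T).
\end{equation}
\end{prop}

\begin{proof}
The sequence $a_n$ is subadditive, so $a_n/n$ converges to its infimum $\mu$. If $gq=q$, then $k|c(g,q)|=|c(g^k,q)|\le a_{k|g|}$ for all $k\ge1$. Hence $\chi(\phi)\le\mu$.

Suppose that $\mu>0$, and take $\lambda'$, $\lambda$ and $\eta$ as in Lemma~\ref{lem:pliss}. For every $n$ there is a path of length $m\le n$ and weight at most $-\mu n\le-\mu m$. Necessarily $m\ge\mu n/\|\phi\|$. Thus there are paths with arbitrarily many $\lambda$-contracting indices. One of them has two such indices $i<j$ with
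\[
d(x_i,x_j)\le(1-e^{-\lambda'})\eta.
\]
The element $g=s_j\cdots s_{i+1}$ maps $B(x_i,\eta)$ into $B(x_j,e^{-\lambda'}\eta)\subset B(x_i,\eta)$. It has a fixed point $q$ there, and
\[
c(g,q)\le-\lambda'(j-i)\le-\lambda'|g|.
\]
Since $\lambda'$ can be arbitrarily close to $\mu$, we get $\chi(\phi)=\mu$.

If $\chi(\phi)<\lambda$, then $a_n(\phi)<\lambda n$ for some $n$. This inequality holds on a neighborhood of $\phi$. Cutting a word into pieces of length $n$ gives \eqref{eq:growth} with $C=\lambda n$.
\end{proof}

\subsection{Sinks}

For $0<\eta<1/4$, call $p$ an \emph{$\eta$-sink} if some $a\in\Gamma$ fixes $p$ and satisfies $D\phi(a)<1$ on $B(p,\eta)$. A point is an $\eta$-sink for some $\eta$ if and only if its orbit is hyperbolic.

\begin{lem}\label{lem:sinks}
Let $\mu>0$, and choose $0<\eta<1/4$ such that $|c(s,x)-c(s,y)|\le\mu/4$ whenever $s\in S$ and $d(x,y)\le\eta$. In a loop of length $n$ and weight at most $-\mu n$, the point $x_i$ is an $\eta$-sink for at least $\mu n/(2\|\phi\|)$ of the indices $0\le i<n$.
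\end{lem}

\begin{proof}
Traverse the loop $k$ times, and apply Lemma~\ref{lem:pliss} with $\lambda=\mu/2$ and $\lambda'=\mu/4$. At least $\mu kn/(2\|\phi\|)-n$ contracting indices are followed by a full turn of the loop, and the corresponding points are $\eta$-sinks. Each residue modulo $n$ occurs at most $k$ times. Divide by $k$ and let $k\to\infty$.
\end{proof}

\begin{lem}\label{lem:separated}
Suppose that $\phi$ belongs to $\cE(\Gamma)$ or has no horseshoe. Then:
\begin{enumerate}
\item there are at most $1/\eta$ points that are $\eta$-sinks;
\item for each $\mu>0$, only finitely many orbits have exponent greater than $\mu$;
\item every point of a hyperbolic orbit is isolated in that orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\ne p'$ be $\eta$-sinks, with contracting elements $a$ and $a'$, and suppose that $d(p,p')<\eta$. The points $a^kp'$ are distinct, so $p'$ has an infinite hyperbolic orbit. Also, if $J$ is the short arc joining $p$ and $p'$, then $a^kJ$ and $(a')^kJ$ are disjoint subsets of $J$ for large $k$. Both alternatives of the hypothesis are contradicted, which proves (1).

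An orbit of exponent greater than $\mu$ contains a loop to which Lemma~\ref{lem:sinks} applies. It therefore contains an $\eta$-sink, with $\eta$ independent of the orbit. Thus (1) implies (2).

For (3) we may assume that there is no horseshoe. Let $p$ be an $\eta$-sink with contracting element $a$, and put $J=B(p,\eta)$. If $gp\ne p$ lies in the interior of $J$, then $a^kJ$ and $ga^kJ$ are disjoint subsets of $J$ for large $k$, a contradiction.
\end{proof}

\subsection{Nilpotent groups}

The restrictions that nilpotency places on hyperbolic fixed points also play a role in \cite{Navas2014}. We prove the statement needed here.

\begin{prop}\label{prop:nilpotent}
If $\Gamma$ is finitely generated and virtually nilpotent, then $\cE(\Gamma)=\cA(\Gamma)$.
\end{prop}

\begin{proof}
Suppose that $ap=p$, that $c(a,p)\ne0$, and that the orbit of $p$ is infinite. After passing to a subgroup of finite index and to a power of $a$, we may assume that $\Gamma$ is nilpotent. All its subgroups are then finitely generated and subnormal.

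The stabilizer $\Gamma_p$ has infinite index. A subnormal series from $\Gamma_p$ to $\Gamma$ therefore has consecutive terms $H\lhd H'$ such that $n=[H:\Gamma_p]$ is finite and $H'/H$ is infinite. An infinite finitely generated nilpotent group has an element of infinite order, so we can choose $b\in H'$ of infinite order modulo $H$. The points $b^kp$, $k\in\Z$, are distinct.

Let $N$ be the intersection of the finitely many subgroups of index $n$ in $H$. It is a finite-index subgroup of $\Gamma_p$, and it is normalized by $b$. Hence $N$ fixes every point $b^kp$. Define $\xi_k\in\Hom(N,\R)$ by $\xi_k(g)=c(g,b^kp)$. The chain rule gives
\[
\xi_k(g)=\xi_0(b^{-k}gb^k).
\]
Thus $\xi_k=L^k\xi_0$ for an automorphism $L$ of the finite-dimensional space $\Hom(N,\R)$. Also $\xi_0\ne0$, because $N$ contains a positive power of $a$.

For $g\in N$, every accumulation point of $\{b^kp\}$ is a nonisolated fixed point of $g$, where the derivative equals one. Hence $L^k\xi_0\to0$ both as $k\to+\infty$ and as $k\to-\infty$. The first limit places $\xi_0$ in the sum of the generalized eigenspaces with eigenvalues of modulus less than one. The second places it in the sum of those with modulus greater than one. Therefore $\xi_0=0$, a contradiction.
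\end{proof}

\subsection{Continuation of hyperbolic orbits}

\begin{prop}\label{prop:continuation}
Let $\phi_n\to\phi$ in $\cE(\Gamma)$, and let $\mu>0$. Denote by $F$ the union of the $\phi$-orbits of exponent at least $\mu$. Then $F$ is finite, and for large $n$ there are equivariant injections $\iota_n:F\to\T$, from $\phi$ to $\phi_n$, such that:
\begin{enumerate}
\item $\iota_n(p)\to p$ for every $p\in F$;
\item for each orbit $O\subset F$, the exponent of $\iota_n(O)$ converges to $\chi(O)$;
\item every $\phi_n$-orbit of exponent at least $\mu$ is contained in $\iota_n(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $F$ is finite by Lemma~\ref{lem:separated}. Fix an orbit $O\subset F$, a point $p\in O$, and an element $a$ which fixes $p$ and contracts a ball $B$ centered at $p$. For large $n$, the map $\phi_n(a)$ is a contraction of $B$, with a fixed point $p_n\to p$. The $\phi_n$-orbit of $p_n$ is hyperbolic, hence finite. It therefore meets $B$ only in $p_n$.

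The stabilizer $\Gamma_p$ has finite index, so it is finitely generated. For large $n$, its generators send $p_n$ into $B$, and thus fix $p_n$. Consequently,
\[
\iota_n(\phi(g)p)=\phi_n(g)p_n
\]
is well defined on $O$. Doing this for every orbit gives equivariant maps satisfying (1), which are injective for large $n$. They identify the finitely many simple loops of $O$ with those of $\iota_n(O)$, and the weights converge. This proves (2).

Suppose that (3) fails along a subsequence. For these $n$, choose a simple loop outside $\iota_n(F)$ with mean weight at most $-\mu$. The functions $c_{\phi_n}(s,\cdot)$ are uniformly bounded and equicontinuous, so Lemma~\ref{lem:sinks} applies with a single $\eta$. The vertices of a simple loop are distinct. By Lemma~\ref{lem:separated}(1), the length of the loop is therefore at most $2\|\phi_n\|/(\mu\eta)$.

Passing to a further subsequence, we may assume that all these loops spell the same word $a$, and that their base points $q_n$ converge to a point $q$. The limit is a $\phi$-loop of mean weight at most $-\mu$, so $q\in F$. Both $q_n$ and $\iota_n(q)$ are fixed by $\phi_n(a)$ and tend to $q$. For large $n$ this map is a contraction on a fixed ball about $q$. Hence $q_n=\iota_n(q)$, a contradiction.
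\end{proof}

\section{Normalization of Multipliers}\label{sec:multipliers}

\subsection{Simultaneous normalization of finite orbits}

Let $\phi\in\cE(\Gamma)$ and $\lambda>0$. For $p\in\T$, put
\[
\beta(p)=1-\frac{\lambda}{\max\{\lambda,\chi(\Gamma p)\}}\in[0,1).
\]
This function is constant on orbits, and it has finite support by Lemma~\ref{lem:separated}. Define
\[
v(x)=-\sum_p\beta(p)\log d(x,p),\qquad M_\lambda(\phi)=\phi^v.
\]
The function $e^v$ is integrable, since every $\beta(p)$ is less than one.

\begin{prop}\label{prop:finite}
The map $(\lambda,\phi)\mapsto M_\lambda(\phi)$ is continuous from $(0,\infty)\times\cE(\Gamma)$ to $\cE(\Gamma)$, and $\chi(M_\lambda(\phi))\le\lambda$. If $\chi(\phi)\le\lambda$, then $v=0$.
\end{prop}

\begin{proof}
Since $\beta$ is invariant, the function $c(g,x)+v(gx)-v(x)$ agrees outside a finite set with the continuous function
\begin{equation}\label{eq:cv}
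c_v(g,x)=c(g,x)-\sum_p\beta(p)\,\Delta(\phi(g),x,p).
\end{equation}
By Lemma~\ref{lem:measure}, the action $\phi^v$ is $C^1$.

Suppose that $gq=q$. Then $g$ permutes the points $p\ne q$ of the support of $\beta$, and preserves $\beta$. Hence the terms with $p\ne q$ in \eqref{eq:cv} have sum zero at $x=q$, and
\[
c_v(g,q)=(1-\beta(q))\,c(g,q).
\]
For every orbit $O$, the exponent of $h_v(O)$ is therefore $\min\{\chi(O),\lambda\}$. It follows that $\phi^v\in\cE(\Gamma)$ and $\chi(\phi^v)\le\lambda$.

Let $(\lambda_n,\phi_n)\to(\lambda,\phi)$, and apply Proposition~\ref{prop:continuation} with $\mu=\lambda/2$. For large $n$, the function associated with $(\lambda_n,\phi_n)$ has the form
\[
v_n(x)=-\sum_{p\in F}\beta_n(p)\log d(x,\iota_n(p)),
\]
where $\beta_n(p)\to\beta(p)<1$ and $\iota_n(p)\to p$. The points $\iota_n(p)$ stay uniformly apart. Thus $e^{v_n}$ is bounded in $L^{1+\varepsilon}$ for some $\varepsilon>0$. It converges to $e^v$ almost everywhere, and hence in $L^1$. By \eqref{eq:cv} and the continuity of $\Delta$, the functions $c_{v_n}(s,\cdot)$ converge uniformly. Lemma~\ref{lem:measure} gives $M_{\lambda_n}(\phi_n)\to M_\lambda(\phi)$. The last assertion follows from the definition of $\beta$.
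\end{proof}

\subsection{Normalization of infinite orbits}

\begin{rem}
An action without horseshoes need not belong to $\cE(\Gamma)$. For example, let $b$ have exactly one fixed point, and let $a$ be supported in the interior of a fundamental domain of $b$ and have a hyperbolic fixed point. Then $a$ and $b$ define an action of $\Z\wr\Z$ with an infinite hyperbolic orbit. Such orbits are the reason for the next construction.
\end{rem}

\begin{prop}\label{prop:infinite}
Suppose that $\phi$ has no horseshoe, and let $O$ be a hyperbolic orbit. There is a continuous path $(\phi_\tau)_{0\le\tau\le1/2}$ of topological conjugates of $\phi$ in $\cA(\Gamma)$, with $\phi_0=\phi$, such that the conjugacy at time $\tau$ multiplies the exponent of $O$ by $1-\tau$ and preserves the exponents of all other orbits.
\end{prop}

\begin{proof}
For $q\in O$, put
\[
r_q=\tfrac13\,d(q,O\setminus\{q\}),\qquad B_q=B(q,r_q),
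\]
taking $r_q=1/6$ if $O$ is a single point. By Lemma~\ref{lem:separated}(3), each $r_q$ is positive. The balls $B_q$ are pairwise disjoint. Define
\[
v_q(x)=\max\Bigl\{0,\log\frac{r_q}{d(x,q)}\Bigr\},\qquad v=\sum_{q\in O}v_q.
\]
The function $v$ is finite outside $O$, and
\[
\int_{B_q}e^{\tau v}\,dx=\frac{2r_q}{1-\tau}.
\]
By dominated convergence, $\tau\mapsto e^{\tau v}$ is continuous from $[0,1/2]$ to $L^1$.

\smallskip
\noindent\textbf{Step 1. Continuity of the coboundary.}
Fix $s\in S$, and put $z_q(x)=v_{sq}(sx)-v_q(x)$ for $x\ne q$. Near $q$ this function equals
\[
\log\frac{r_{sq}}{r_q}-\Delta(\phi(s),x,q),
\]
so it extends continuously to $\T$. It vanishes outside $B_q\cup s^{-1}B_{sq}$. Since $y\mapsto\max\{0,y\}$ is $1$-Lipschitz, we have everywhere
\begin{equation}\label{eq:zq}
|z_q(x)|\le\Bigl|\log\frac{r_{sq}}{r_q}-\Delta(\phi(s),x,q)\Bigr|.
\end{equation}

Suppose that $O$ is infinite, and let $q$ leave every finite subset of $O$. Then $r_q\to0$ and $r_{sq}\to0$. The generator $s$ maps $O\setminus\{q\}$ onto $O\setminus\{sq\}$. Applying it to points that nearly realize the distance $3r_q$, we obtain
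\[
\log\frac{r_{sq}}{r_q}\le c(s,q)+o(1).
\]
The same argument for $s^{-1}$ gives the reverse inequality. Moreover, the diameter of $B_q\cup s^{-1}B_{sq}$ tends to zero, so $\Delta(\phi(s),x,q)=c(s,q)+o(1)$ uniformly on this set. By \eqref{eq:zq}, $\|z_q\|_\infty\to0$.

Each point of $\T$ belongs to at most two of the sets $B_q\cup s^{-1}B_{sq}$. Hence, whether $O$ is finite or infinite, the sum
\[
z(s,x)=\sum_{q\in O}z_q(x)
\]
converges uniformly and is continuous. It equals $v(sx)-v(x)$ for every $x\notin O$. By Lemma~\ref{lem:measure}, the actions $\phi_\tau=\phi^{\tau v}$ form a continuous path in $\cA(\Gamma)$, and $c_{\tau v}=c+\tau z$.

\smallskip
\noindent\textbf{Step 2. The new exponents.}
Along a loop outside $O$, the values of $z$ telescope to zero. For $q\in O$, only the term $z_q$ contributes at $q$, and
\[
z(s,q)=\log r_{sq}-\log r_q-c(s,q).
\]
Along a loop in $O$, the sum of the values of $z$ is thus the negative of the weight. This proves the assertion about exponents.
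\end{proof}

\section{Tempering and Smoothing}\label{sec:tempering}

\subsection{Tempering the derivative}

For $\phi\in\cA(\Gamma)$ and $\mu>\chi(\phi)$, define
\[
u(x)=\sup_{g\in\Gamma}\bigl(c(g,x)-\mu|g|\bigr),\qquad T_\mu(\phi)=\phi^u.
\]

\begin{prop}\label{prop:tempering}
On the set $\{(\mu,\phi):\mu>\chi(\phi)\}$, the conjugacy $h_u$ is a $C^1$ diffeomorphism which depends continuously on $(\mu,\phi)$ in the $C^1$ topology. Moreover, $\|T_\mu(\phi)\|\le\mu$. If $\|\phi\|\le\mu$, then $u=0$.
\end{prop}

\begin{proof}
The term $g=1$ shows that $u\ge0$. Choose $\lambda$ with $\chi(\phi)<\lambda<\mu$. By \eqref{eq:growth}, there is a finite subset of $\Gamma$ outside which all terms are negative, for all $x$ and all pairs near $(\mu,\phi)$. Hence $u$ is locally a maximum of finitely many continuous functions of $(\mu,\phi,x)$. This proves the first assertion.

For $s\in S$,
\[
c(s,x)+u(sx)=\sup_{g\in\Gamma}\bigl(c(gs,x)-\mu|g|\bigr).
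\]
Since $|gs|$ and $|g|$ differ by at most one, the right-hand side differs from $u(x)$ by at most $\mu$. Thus $\|T_\mu(\phi)\|\le\mu$. Finally, if $\|\phi\|\le\mu$, no term in the definition of $u$ is positive.
\end{proof}

\begin{rem}
Exponents are invariant under $C^1$ conjugacy. Proposition~\ref{prop:tempering} therefore gives, for every $C^1$ action of every finitely generated group,
\[
\inf_{h\in\Diff^1_+(\T)}\|h\phi h^{-1}\|=\chi(\phi).
\]
\end{rem}

\subsection{Smoothing a topological conjugacy}

In this subsection, circle homeomorphisms used as conjugacies are identified with chosen lifts. For an integer $P\ge1$ and $\theta>0$, let
\[
K_\theta(y)=C_{P,\theta}\bigl(\theta^2+d(y,0)^2\bigr)^{-P},
\]
normalized to have integral one over $\T$. For fixed $P$, these kernels form an approximate identity as $\theta\to0$. Given a homeomorphism $\ell$, put
\[
\ell_\theta(t)=\int_{-1/2}^{1/2}\ell(t-y)K_\theta(y)\,dy,\qquad\ell_0=\ell.
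\]
Let $m_\ell$ be the probability measure defined on arcs by $m_\ell(I)=|\ell(I)|$. For $\theta>0$, the map $\ell_\theta$ is a $C^1$ diffeomorphism, with
\begin{equation}\label{eq:convolution}
D\ell_\theta(t)=\int_\T K_\theta(t-t')\,dm_\ell(t').
\end{equation}
Two continuity properties follow from these formulas. For fixed $\theta>0$, uniform convergence of $\ell$ implies $C^1$ convergence of $\ell_\theta$. On $C^1$ diffeomorphisms, the map $(\ell,\theta)\mapsto\ell_\theta$ is continuous in the $C^1$ topology, including at $\theta=0$.

\begin{prop}\label{prop:smoothing}
Let $\phi=k\rho k^{-1}\in\cA(\Gamma)$, where $\rho\in\cR(\Gamma)$ and $k$ is a homeomorphism. For every neighborhood $\mathcal U$ of $\phi$, there are $P\ge1$ and $\theta_0,\delta>0$ with the following property.

Suppose that $\psi,\sigma\in\cA(\Gamma)$ are $\delta$-close to $\phi$ and $\rho$, respectively, in the $C^1$ distance on generators, and that $\psi=\ell\sigma\ell^{-1}$ for a homeomorphism $\ell$ with $\|\ell-k\|_\infty<\delta$. Then
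\[
\ell_\theta\,\sigma\,\ell_\theta^{-1}\in\mathcal U\qquad(0<\theta\le\theta_0).
\]
\end{prop}

\begin{proof}
Write $\psi_\theta=\ell_\theta\sigma\ell_\theta^{-1}$, and fix $s\in S$. The map $\sigma(s)$ changes distances by a factor between $e^{-\|\sigma\|}$ and $e^{\|\sigma\|}$. Therefore
\begin{equation}\label{eq:kernel}
\Bigl|\log\frac{K_\theta(\sigma(s)t-\sigma(s)t')}{K_\theta(t-t')}\Bigr|\le2P\|\sigma\|,
\end{equation}
independently of $\theta$. The relation $\ell\sigma(s)=\psi(s)\ell$ gives
\[
m_\ell(\sigma(s)I)=\int_ID\psi(s)(\ell(t'))\,dm_\ell(t').
\]
Use this change of variables to compute $D\ell_\theta(\sigma(s)t)$ in \eqref{eq:convolution}. Together with \eqref{eq:kernel} and the chain rule, it yields
\begin{equation}\label{eq:average}
D\psi_\theta(s)(\ell_\theta(t))=e^{E}\int_\T D\psi(s)(\ell(t'))\,d\pi_t(t'),
\qquad|E|\le(2P+1)\|\sigma\|,
\end{equation}
where $\pi_t$ is the probability measure proportional to $K_\theta(t-t')\,dm_\ell(t')$.

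Given $\varepsilon>0$, we choose the constants in the following order. First take $0<\eta<1/4$ such that
\[
|D\phi(s)(k(t))-D\phi(s)(k(t'))|<\varepsilon
\qquad(s\in S,\ d(t,t')\le2\eta),
\]
and put $m_0=\frac12\min_tm_k(B(t,\eta))>0$. Next take $P$ with $2^{-P}<\varepsilon m_0$. Then take $\theta_0\le\eta$ such that $\|k_\theta-k\|_\infty<\varepsilon$ for all $\theta\le\theta_0$. Finally, take $\delta<\varepsilon$ so small that the hypotheses imply
\[
(2P+1)\|\sigma\|<\varepsilon,\qquad m_\ell(B(t,\eta))\ge m_0\quad(t\in\T).
\]

For $\theta\le\theta_0$, the monotonicity of the kernel gives
\[
\pi_t(\T\setminus B(t,2\eta))
\le\frac1{m_0}\Bigl(\frac{\theta^2+\eta^2}{\theta^2+4\eta^2}\Bigr)^P<\varepsilon.
\]
It follows from \eqref{eq:average} that
\[
D\psi_\theta(s)(\ell_\theta(t))=D\phi(s)(k(t))+O(\varepsilon),
\]
with a constant depending only on $\phi$. We also have $\|\ell_\theta-k\|_\infty<2\varepsilon$, and
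\[
\psi_\theta(s)(\ell_\theta(t))=\ell_\theta(\sigma(s)t),\qquad
\phi(s)(k(t))=k(\rho(s)t).
\]
By the uniform continuity of $k$, $\phi(s)$ and $D\phi(s)$, the $C^1$ distance between $\psi_\theta(s)$ and $\phi(s)$ is bounded by a quantity that depends only on $\varepsilon$, $\phi$ and $k$, and tends to zero with $\varepsilon$. This proves the proposition.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertion about virtually nilpotent groups is Proposition~\ref{prop:nilpotent}.

\smallskip
\noindent\textbf{Step 1. The retraction.}
For $0<\lambda<\infty$, put
\[
\Phi_\lambda(\phi)=T_{2\lambda}(M_\lambda(\phi)).
\]
This is defined because $\chi(M_\lambda(\phi))\le\lambda<2\lambda$. It belongs to $\cE(\Gamma)$, which is invariant under $C^1$ conjugacy. Propositions~\ref{prop:finite} and~\ref{prop:tempering} give joint continuity, as well as properties (1) and (2). By (1), setting $\Phi_\infty(\phi)=\phi$ gives a continuous extension to $\lambda=\infty$.

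By (2) and Lemma~\ref{lem:near}, we have $\rot\phi\in\cR(\Gamma)$, and $\Phi_\lambda(\phi)\to\rot\phi$ as $\lambda\to0$, uniformly in $\phi$. Since $\rot\phi$ depends continuously on $\phi$, setting $\Phi_0(\phi)=\rot\phi$ gives a continuous extension to $\lambda=0$. Actions by rotations are fixed throughout.

\smallskip
\noindent\textbf{Step 2. Local contractibility at rotations.}
Let $\rho\in\cR(\Gamma)$. For $\varepsilon>0$ and a contractible open neighborhood $V$ of $\rho$ in the Lie group $\cR(\Gamma)$, put
\[
\mathcal V(\varepsilon,V)=\{\psi\in\cE(\Gamma):\|\psi\|<\varepsilon,\ \rot\psi\in V\}.
\]
By Lemma~\ref{lem:near}, these sets form a neighborhood basis at $\rho$. Properties (1) and (2) imply $\|\Phi_\lambda(\psi)\|\le2\|\psi\|$ for every $\lambda$. Hence the retraction, followed by a contraction of $V$, contracts $\mathcal V(\varepsilon,V)$ to $\rho$ inside $\mathcal V(2\varepsilon,V)$.

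\smallskip
\noindent\textbf{Step 3. Local contractibility at topological conjugates.}
Let $\phi=k\rho k^{-1}\in\cA(\Gamma)$, with $\rho\in\cR(\Gamma)$. We may assume that $k(0)=0$. Every element with a fixed point acts trivially, so $\chi(\phi)=0$ and $\phi\in\cE(\Gamma)$. If $\phi$ has finite image, averaging Lebesgue measure over the image gives a $C^1$ conjugacy to $\rho$, and Step~2 applies. Otherwise $\rho(\Gamma)$ is dense in $\T$, and $k_*\mathrm{Leb}$ is the only $\phi$-invariant probability measure.

Let $\ell^{\lambda,\psi}$ be the inverse of the conjugacy constructed in Step~1. It fixes $0$, and
\[
\psi=\ell^{\lambda,\psi}\,\Phi_\lambda(\psi)\,(\ell^{\lambda,\psi})^{-1}.
\]
By (2), the measure $\nu=(\ell^{\lambda,\psi})_*\mathrm{Leb}$ satisfies
\[
e^{-2\lambda}\nu\le\psi(s)_*\nu\le e^{2\lambda}\nu\qquad(s\in S).
\]
As $(\lambda,\psi)\to(0,\phi)$, every weak$^*$ limit of these measures is $\phi$-invariant, so they converge to $k_*\mathrm{Leb}$. Their distribution functions converge uniformly to $k^{-1}$, and therefore
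\begin{equation}\label{eq:limits}
\ell^{\lambda,\psi}\longrightarrow k\ \text{ uniformly},\qquad
\Phi_\lambda(\psi)\longrightarrow\rho.
\end{equation}

Let $\mathcal U$ be an open neighborhood of $\phi$ in $\cA(\Gamma)$, and take $P$, $\theta_0$ and $\delta$ from Proposition~\ref{prop:smoothing}. That proposition gives in particular $k_{\theta_0}\rho k_{\theta_0}^{-1}\in\mathcal U$. Choose a convex $C^1$ neighborhood $\mathcal W$ of $k_{\theta_0}$ among lifts of diffeomorphisms, and a neighborhood $\mathcal V'$ of $\rho$ in $\cE(\Gamma)$, such that
\[
w\sigma w^{-1}\in\mathcal U\qquad(w\in\mathcal W,\ \sigma\in\mathcal V').
\]
By Step~2, some smaller neighborhood $\mathcal V$ of $\rho$ contracts to $\rho$ inside $\mathcal V'$.

By \eqref{eq:limits}, we can fix $\lambda>0$ and a neighborhood $\mathcal N\subset\mathcal U$ of $\phi$ in $\cE(\Gamma)$ such that, for every $\psi\in\mathcal N$, the objects $\ell=\ell^{\lambda,\psi}$ and $\sigma=\Phi_\lambda(\psi)$ satisfy the hypotheses of Proposition~\ref{prop:smoothing}, together with
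\[
\ell_{\theta_0}\in\mathcal W,\qquad\sigma\in\mathcal V.
\]
By Proposition~\ref{prop:growth}, we may shrink $\mathcal N$ so that $\chi(\psi)<\lambda$ on it. The singular conjugacy defining $M_\lambda$ is then the identity. By Proposition~\ref{prop:tempering}, $\ell$ is a $C^1$ diffeomorphism depending continuously on $\psi\in\mathcal N$. Consequently,
\[
(\theta,\psi)\longmapsto\ell_\theta\,\sigma\,\ell_\theta^{-1},\qquad0\le\theta\le\theta_0,
\]
is a homotopy in $\mathcal U\cap\cE(\Gamma)$ which starts at the inclusion of $\mathcal N$. Continue it by moving $\ell_{\theta_0}$ affinely to $k_{\theta_0}$ in $\mathcal W$, while contracting $\sigma$ to $\rho$ in $\mathcal V'$. This homotopy also stays in $\mathcal U\cap\cE(\Gamma)$, and it ends at a constant map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Clearly (3) implies (2).

Suppose that $g_1,g_2$ define a horseshoe for $\phi$, and put $L=\max\{|g_1|,|g_2|\}$. The same elements define a horseshoe, on some arc $J$, for any topological conjugate $\psi\in\cA(\Gamma)$. The $2^n$ words of length $n$ in $g_1,g_2$ send $J$ to pairwise disjoint subarcs of $J$, each of length at least $e^{-nL\|\psi\|}|J|$. Hence $\|\psi\|\ge(\log2)/L$. This shows that (2) implies (1).

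Assume (1). We may suppose that $\|\phi\|>0$. We construct a continuous path $(\psi_t)_{0\le t<\infty}$ of topological conjugates of $\phi$ in $\cA(\Gamma)$, with $\psi_0=\phi$ and
\[
\chi(\psi_t)\le2^{-j}\|\phi\|\qquad(t\ge j,\ j=0,1,2,\dots).
\]
Suppose that it has been constructed up to time $j$. The action $\psi_j$ has no horseshoe. By Lemma~\ref{lem:separated}, only finitely many of its orbits have exponent greater than $2^{-j-1}\|\phi\|$. Apply Proposition~\ref{prop:infinite} to them one after another, halving each exponent. No exponent increases during this process, so the resulting path can be used on $[j,j+1]$.

Put $\mu(t)=2^{2-t}\|\phi\|$. Then $\mu(t)>\chi(\psi_t)$, and by Proposition~\ref{prop:tempering} the actions
\[
\phi_t=T_{\mu(t)}(\psi_t)
\]
form a continuous path of topological conjugates with $\phi_0=\phi$ and $\|\phi_t\|\le\mu(t)$. By Lemma~\ref{lem:near}, this path converges to $\rot\phi\in\cR(\Gamma)$. This proves (3).
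\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
By Remark~\ref{rem:semigroup}, no action of $\Gamma$ has a horseshoe. Theorem~\ref{thm:paths} shows that $\phi\mapsto\rot\phi$ is a continuous retraction of $\cA(\Gamma)$ onto $\cR(\Gamma)$, and that every action is joined to its image by a path. The components of the compact Lie group $\cR(\Gamma)$ are open and path connected, so their preimages have the same two properties. These preimages are therefore the components of $\cA(\Gamma)$. Finally, the group of components of $\Hom(\Gamma,\T)$ is dual to the torsion subgroup of $\Gamma/[\Gamma,\Gamma]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
C.~Bonatti and H.~Eynard-Bontemps,
Connectedness of the space of smooth actions of $\Z^n$ on the interval,
\textit{Ergodic Theory Dynam. Systems} \textbf{36} (2016), 2076--2106.

\bibitem{BG}
C.~Bonatti and N.~Guelman,
Smooth conjugacy classes of circle diffeomorphisms with irrational rotation number,
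\textit{Fund. Math.} \textbf{227} (2014), 129--162.

\bibitem{EN}
H.~Eynard-Bontemps and A.~Navas,
(Arc-)connectedness for the space of $\Z^d$-actions by $C^2$ diffeomorphisms on $1$-dimensional manifolds,
arXiv:2103.06940.

\bibitem{GLW}
\'E.~Ghys, R.~Langevin, and P.~Walczak,
Entropie g\'eom\'etrique des feuilletages,
\textit{Acta Math.} \textbf{160} (1988), 105--142.

\bibitem{Herman}
M.~R.~Herman,
Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations,
\textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{49} (1979), 5--233.

\bibitem{HK}
S.~Hurder and A.~Katok,
Ergodic theory and Weil measures for foliations,
\textit{Ann. of Math. (2)} \textbf{126} (1987), 221--275.

\bibitem{HL}
S.~Hurder and R.~Langevin,
Dynamics and the Godbillon--Vey class of $C^1$ foliations,
\textit{J. Math. Soc. Japan} \textbf{70} (2018), 423--462.

\bibitem{Navas2008}
A.~Navas,
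Growth of groups and diffeomorphisms of the interval,
\textit{Geom. Funct. Anal.} \textbf{18} (2008), 988--1028.

\bibitem{Navas2014}
A.~Navas,
Sur les rapprochements par conjugaison en dimension $1$ et classe $C^1$,
\textit{Compos. Math.} \textbf{150} (2014), 1183--1195.

\bibitem{Pliss}
V.~A.~Pliss,
On a conjecture of Smale,
\textit{Differ. Uravn.} \textbf{8} (1972), 268--282.

\bibitem{Yoccoz}
J.-C.~Yoccoz,
Centralisateurs et conjugaison diff\'erentiable des diff\'eomorphismes du cercle,
\textit{Ast\'erisque} \textbf{231} (1995), 89--242.

\end{thebibliography}

\end{document}
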